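\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}

\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\newtheorem{prob}[equation]{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

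\title{Infinite generation of jet invariants and jet differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we answer Hilbert's fourteenth problem for jets of representations in the negative, in every order. For each $m\geq 1$, every complex reductive group of rank at least $9m-3$ has a representation whose ring of $m$-jet invariants is not finitely generated. For $m=1$ rank three suffices. The proof is by restriction to a curve in a weighted projective space. We also interpret the examples as algebras of jet differentials on isolated Gorenstein toric threefold singularities. Lastly we construct, in every dimension at least two, a projective manifold of general type for which neither the algebra of symmetric differentials nor any algebra of Green--Griffiths jet differentials is finitely generated.
\end{abstract}

{\small\tableofcontents}

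\section{Introduction}

In \cite{LSS} Linshaw, Schwarz and Song studied how invariant theory changes when the complex numbers are replaced by a truncated polynomial ring, continuing work of Eck \cite{Eck} and of Eisenbud and Frenkel \cite[Appendix]{Mus}. The resulting rings are local counterparts of the algebras of jet differentials that Green and Griffiths \cite{GG} attach to a projective manifold. We begin with the finite generation problem in each of the two settings.

\subsection{Hilbert's fourteenth problem for jets}

For $m\geq 1$ let $\RR_m=\C[z]/(z^{m+1})$, and for a variety $X$ let $X_m$ be its $m$-th jet scheme, so that $X_m(\C)=X(\RR_m)$. If $G$ is a complex reductive group and $V$ is a finite-dimensional $G$-module, then the algebraic group $G_m$ acts linearly on $V_m=V\otimes\RR_m$. Unless $G$ is finite, $G_m$ is not reductive, and Hilbert's finiteness theorem does not apply.

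\begin{prob}\label{p:local}
Is the ring $\C[V_m]^{G_m}$ always finitely generated?
\end{prob}

It is finitely generated for adjoint representations \cite{RT}, \cite[Appendix]{Mus}. It is also finitely generated when $G$ is connected semisimple and $V\git G$ is smooth, and for sums of copies of the standard representation of a classical group and its dual when $V\git G$ is a complete intersection \cite{LSS}. In these cases the ring equals $\C[(V\git G)_m]$. For $m=\infty$ one asks instead for finitely many generators as a differential algebra. That is a different question, which has a negative answer already for finite groups \cite[\S3]{LSS}.

The closest negative results concern $m=1$. For a torus $G$, the unipotent radical of $G_1$ acts on $V_1$ as in the counterexamples of Nagata \cite{Nag}, Steinberg \cite{Ste}, Mukai \cite{Muk} and Totaro \cite{Tot}, so that $\C[V_1]^{G_1}$ is a subring of a ring of Nagata type. Rings of this type were used by Gonz\'alez, Hering, Payne and S\"u\ss\ \cite{GHPS} to find smooth projective toric varieties whose projectivized cotangent bundles have infinitely generated Cox rings. For $m\geq2$ the action is no longer of Nagata type. Moreover the truncation $V_m\to V_1$ has no equivariant section in general, so a counterexample in order one does not formally give one in higher order.

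\subsection{The problem for projective manifolds}

For a smooth variety $X$, the regular functions on $X_m$ form a graded algebra
\begin{equation}\label{e:GG}
\OO(X_m)=\bigoplus_{d\geq0}H^0(X,\EE_{m,d}),
\end{equation}
where $\EE_{m,d}$ is the Green--Griffiths bundle of jet differentials of order $m$ and weight $d$. For $m=1$ this is the algebra $\bigoplus_d H^0(X,S^d\Omega_X)$ of symmetric differentials, studied by Sakai \cite{Sak}. For projective $X$ these algebras are birational invariants, like the canonical ring. The latter is finitely generated \cite{BCHM}, which raises the following question.

\begin{prob}\label{p:global}
Is $\OO(X_m)$ finitely generated for every projective manifold $X$? In particular, is the algebra of symmetric differentials?
\end{prob}

We do not know of an earlier answer to either problem.

\subsection{Statement of results and plan of the paper}

For $n\geq4$ let $T(n)\subset(\C^\times)^n$ be the subtorus of dimension $n-3$ with Lie algebra
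\begin{equation}\label{e:t}
\ft=\Big\{\tau\in\C^n\ \Big|\ \sum_{i=1}^n\tau_i=\sum_{i=1}^n i\,\tau_i=\sum_{i=1}^n i^3\tau_i=0\Big\}.
\end{equation}
Our first result answers Problem \ref{p:local} for every $m$.

\begin{thm}\label{t:torus}
Let $m\geq1$ and $n\geq 9m$, and let $T=T(n)$ act on $V=\C^n$. Then $\C[V_m]^{T_m}$ is not finitely generated.
\end{thm}

The failure occurs for all groups of large enough rank, including the simple ones.

\begin{thm}\label{t:groups}
Let $G$ be a complex reductive group. Suppose that $G$ has rank at least $9m-3$, or that $m=1$ and $G$ has rank at least $3$. Then $\C[V_m]^{G_m}$ is not finitely generated for some $G$-module $V$.
\end{thm}

We do not determine the smallest rank for which this happens. In particular the groups $\C^\times$ and $\SL_2$ remain undecided. For Problem \ref{p:global} a single manifold serves for all orders.

\begin{thm}\label{t:global}
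In every dimension $r\geq2$ there is a projective manifold $X$, with ample canonical bundle and with nef and big cotangent bundle, such that $\OO(X_m)$ is not finitely generated for any $m\geq1$. In particular $\bigoplus_dH^0(X,S^d\Omega_X)$ is not finitely generated.
\end{thm}

Section \ref{s:prelim} collects facts on jets and slices. Theorem \ref{t:torus} is proved in Section \ref{s:torus}, which ends with an application to toric singularities. In Section \ref{s:groups} we deduce Theorem \ref{t:groups}. Section \ref{s:global} contains the proof of Theorem \ref{t:global}. Both constructions rest on the mechanism discovered by Zariski \cite{Zar}, \cite[\S2.3.A]{Laz}: a nef divisor whose restriction to a curve has degree zero but is not torsion.

\section{Preliminaries}\label{s:prelim}

\subsection{Varieties and groups over truncated polynomial rings}\label{s:jets}

We work over $\C$. If $X$ is smooth, then $X_m$ is smooth and $X_m\to X$ is a locally trivial bundle of affine spaces. The substitutions $z\mapsto\lambda z$ grade the functions on $X_m$ by \emph{weight}, and $\EE_{m,d}$ is the sheaf on $X$ of functions of weight $d$. It is a vector bundle, filtered with graded pieces
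\begin{equation}\label{e:filt}
S^{d_1}\Omega_X\otimes\cdots\otimes S^{d_m}\Omega_X,\qquad d_1+2d_2+\dots+md_m=d,
\end{equation}
see \cite{GG}. Functions of positive weight vanish on constant jets. Truncation gives an inclusion $S^d\Omega_X\subset\EE_{m,d}$. The homomorphism $\RR_1\to\RR_m$, $z\mapsto z^m$, gives a closed embedding
\begin{equation}\label{e:top}
\iota:TX=X_1\longrightarrow X_m .
\end{equation}

For a torus $T$ with Lie algebra $\ft$ we have
\[
T_m=T\times U,\qquad U=\exp(\ft\otimes z\RR_m).
\]
Here and below $\exp$ and $\log$ are polynomial maps, because $z$ is nilpotent.

We shall use freely that taking invariants under a reductive group preserves finite generation and surjections.

\subsection{Slices}

\begin{defn}
A reductive group $G$ is \emph{$m$-finite} if $\C[V_m]^{G_m}$ is finitely generated for every finite-dimensional $G$-module $V$.
\end{defn}

We need two results of \cite[Lemmas 3.2 and 3.4]{LSS}. Let $X\to Y$ be an excellent morphism of affine $G$-varieties, meaning that $X\git G\to Y\git G$ is \'etale and $X=X\git G\times_{Y\git G}Y$. Then $X_m=X\git G\times_{Y\git G}Y_m$, and so by flatness
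\begin{equation}\label{e:exc}
\C[X_m]^{G_m}=\C[X]^G\otimes_{\C[Y]^G}\C[Y_m]^{G_m}.
\end{equation}
Secondly, for a reductive subgroup $H\subset G$ and an affine $H$-variety $Y$,
\begin{equation}\label{e:ind}
\C[(G\times^HY)_m]^{G_m}=\C[Y_m]^{H_m}.
\end{equation}

\begin{lem}\label{l:sub}
A reductive subgroup $H$ of an $m$-finite group $G$ is $m$-finite.
\end{lem}

\begin{proof}
Let $W$ be an $H$-module. Choose a $G$-module $V'$ containing $G/H$ as a closed orbit $Gv$, with $G_v=H$, and a $G$-module $V''$ having $W$ as an $H$-summand. The slice representation $N$ of $V=V'\oplus V''$ at $(v,0)$ then has $W$ as a summand. By Luna's slice theorem \cite{Lun} there are $f\in\C[N]^H$ with $f(0)\neq0$ and an excellent morphism $G\times^HN_f\to V$. By \eqref{e:exc} and \eqref{e:ind}, the algebra $\C[N_m]^{H_m}[f^{-1}]$ is finitely generated.

Put $B=\C[W_m]^{H_m}$ and $g=f|_W$. Since $W$ is a summand of $N$, restriction maps $\C[N_m]^{H_m}$ onto $B$. Hence $B[g^{-1}]$ is finitely generated. Grade $B$ by polynomial degree and let $B_+$ be its irrelevant ideal. As $g\notin B_+$, the space $B_+/B_+^2$ is unchanged by inverting $g$, so it is finite-dimensional. Homogeneous lifts of a basis generate $B$.
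\end{proof}

\section{Jet invariants of a torus}\label{s:torus}

Throughout this section $n\geq9m$, $T=T(n)$ and $V=\C^n$. We put
\[
\epsilon_0=\frac{3m}{n}\leq\frac13 .
\]
We first describe a bigraded subring of $\C[V_m]^{T_m}$ by degree conditions on polynomials in $3m$ variables. We then restrict these polynomials to a curve. The bidegrees of the elements with non-zero restriction will approach a ray without reaching it.

\subsection{Reduction in stages}

Write a point of $V_m$ as $(x_1,\dots,x_n)$ with $x_i=\sum_{j=0}^m x_{i,j}z^j$, and let $p=\prod_ix_{i,0}$. On the open set $\{p\neq0\}$ we have
\[
x_i=x_{i,0}(1+y_i),\qquad y_i=\sum_{j=1}^my_{i,j}z^j,\qquad y_{i,j}=\frac{x_{i,j}}{x_{i,0}} .
\]
Put $b_i=\log(1+y_i)$ and
\[
\alpha=\sum_ib_i,\qquad\beta=\sum_i i\,b_i,\qquad\gamma=\sum_i i^3b_i .
\]
For these and the other series denoted by Greek letters, a subscript $j$ indicates the coefficient of $z^j$. The vectors $(1,i,i^3)$ span $\C^3$, so
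\[
A=\C[\alpha_j,\beta_j,\gamma_j\mid 1\leq j\leq m]
\]
is a polynomial ring in $3m$ variables. The variables with subscript $j$ have weight $j$, and $A_d$ denotes the part of weight $d$.

For a fixed index $i$ we introduce a second set of homogeneous coordinates $\xi_j,\eta_j,\zeta_j$ on $A$ by
\begin{equation}\label{e:coord}
1+\xi=\exp\alpha,\qquad \eta=\beta-i\alpha,\qquad\zeta=\gamma-i^3\alpha .
\end{equation}
We call them the \emph{$i$-th coordinates}. Note that $\xi$ does not depend on $i$ and that $\xi_1=\alpha_1$. For $F\in A$, let $\deg_iF$ be the total degree of $F$ in $\xi_1,\dots,\xi_m$ when $F$ is written in the $i$-th coordinates.

The torus $T^+=\{t\in(\C^\times)^n\mid\prod_i t_i=1\}$ contains $T$, and its action on $V_m$ commutes with that of $T_m$. We set
\[
B=\big(\C[V_m]^{T_m}\big)^{T^+}.
\]
To compute $B$ we first divide by the unipotent radical, on a locus where it acts as a trivial principal bundle, and then by the reductive group. For groups over truncated polynomial rings this procedure appears in \cite[\S6.1]{HWW}. Here it applies only on $\{p\neq0\}$, and the missing divisors impose the degree conditions.

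\begin{lem}\label{l:B}
The algebra $B$ is bigraded, $B=\bigoplus_{e,d\geq0}B_{e,d}$, with
\[
B_{e,d}=\{p^eF\mid F\in A_d,\ \deg_iF\leq e\text{ for }1\leq i\leq n\}.
\]
\end{lem}

\begin{proof}
The functions $x_{i,0}$ and $b_i$ identify $\{p\neq0\}$ with $(\C^\times)^n\times(z\RR_m)^n$. The group $U$ acts on the second factor, by translations by $\ft\otimes z\RR_m$, and $T^+$ acts on the first. By \eqref{e:t}, the invariant functions on $\{p\neq0\}$ form the ring $A[p^{\pm1}]$. The subring $B$ consists of those which are polynomials on $V_m$, and it is graded by polynomial degree and by weight.

Regard $F\in A$ as a polynomial in the $y_{k,j}$. Then $p^eF$ is a polynomial on $V_m$ if and only if, for every $i$, the degree of $F$ in $y_{i,1},\dots,y_{i,m}$ is at most $e$. The series $\eta$ and $\zeta$ of \eqref{e:coord} do not involve $y_i$, while
\[
1+\xi=(1+y_i)\prod_{k\neq i}(1+y_k).
\]
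Over the ring $\C[y_{k,j}\mid k\neq i]$, the $\xi_j$ are thus obtained from the $y_{i,j}$ by an invertible affine linear substitution. So the degree in question is $\deg_iF$.
\end{proof}

\subsection{Restriction to a curve}

Let $\rho:A\to\C[w]$ be the homomorphism defined by
\begin{equation}\label{e:rho}
\alpha\mapsto\log(1+z),\qquad\beta\mapsto w\log(1+z),\qquad\gamma\mapsto w^3\log(1+z).
\end{equation}
In the $i$-th coordinates it reads
\begin{equation}\label{e:rhoi}
\xi\mapsto z,\qquad\eta\mapsto(w-i)\log(1+z),\qquad\zeta\mapsto(w^3-i^3)\log(1+z).
\end{equation}
For $m=1$ this is restriction to the cuspidal cubic used by Steinberg \cite{Ste}.

\begin{prop}\label{p:upper}
If $p^eF\in B_{e,d}$ with $d>0$ and $\rho(F)\neq0$, then $d-e<\epsilon_0d$.
\end{prop}

\begin{proof}
By \eqref{e:rho}, each monomial in the $\alpha_j,\beta_j,\gamma_j$ is sent to a multiple of a power of $w$. A monomial of weight $d$ has at most $d$ factors, each contributing $0$, $1$ or $3$ to the exponent. The exponent is therefore either $3d$ or at most $3d-2$. Hence $\rho(F)$ has degree at most $3d$, and its coefficient of $w^{3d-1}$ is zero.

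Now write $F$ in the $i$-th coordinates. By \eqref{e:rhoi}, the monomials involving one of $\xi_2,\dots,\xi_m$ are sent to zero. Any other monomial of $F$ is $\xi_1^k$, with $k\leq e$, times a monomial of weight $d-k$ in the $\eta_j,\zeta_j$. The latter has at least $(d-e)/m$ factors, and the image of each factor vanishes at $w=i$. Thus $\rho(F)$ vanishes to order at least $(d-e)/m$ at each of $w=1,\dots,n$.

Suppose that $d-e\geq\epsilon_0d$. These $n$ orders are then at least $3d/n$. Comparing with the degree, we see that $3d/n$ is an integer and that
\[
\rho(F)=c\prod_{i=1}^n(w-i)^{3d/n},\qquad c\neq0 .
\]
The coefficient of $w^{3d-1}$ is then $-3cd(n+1)/2\neq0$, a contradiction.
\end{proof}

This bound cannot be improved.

\begin{prop}\label{p:lower}
For every rational $\epsilon$ with $0<\epsilon<\epsilon_0$ there is an element $p^eF\in B_{e,d}$ with $d>0$, $\rho(F)\neq0$ and $d-e=\epsilon d$.
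\end{prop}

We postpone the proof to Section \ref{s:constr} and first draw the conclusion.

\begin{proof}[Proof of Theorem \ref{t:torus}]
If $\C[V_m]^{T_m}$ is finitely generated, then so is $B$. Choose finitely many bihomogeneous generators $p^{e_k}F_k\in B_{e_k,d_k}$. By Proposition \ref{p:upper} there is $\epsilon_1$ with $0<\epsilon_1<\epsilon_0$ such that
\[
d_k-e_k\leq\epsilon_1d_k\qquad\text{whenever }\rho(F_k)\neq0 .
\]
For $d_k=0$ this inequality is trivial.

An element $p^eF\in B_{e,d}$ is a linear combination of monomials of bidegree $(e,d)$ in the generators. If $\rho(F)\neq0$, one of these monomials involves only generators with $\rho(F_k)\neq0$. Hence $d-e\leq\epsilon_1d$, which contradicts Proposition \ref{p:lower}.
\end{proof}

\subsection{Proof of Proposition \ref{p:lower}: construction of invariants}\label{s:constr}

Let $\PP=\Proj A$, a weighted projective space. Its open subset $\{\alpha_1\neq0\}$ is an affine space, on which we set $\alpha_1=1$. The homomorphism $\rho$ defines a closed embedding of the $w$-line in this chart, and we write $C\subset\PP$ for the closure of the image.

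Let $P_i\in C$ be the point $w=i$. It is the origin for the $i$-th coordinates
\begin{equation}\label{e:chart}
\xi_2,\dots,\xi_m,\quad\eta_1,\dots,\eta_m,\quad\zeta_1,\dots,\zeta_m
\end{equation}
on the chart. Let $\nu_i$ be the monomial valuation in these coordinates with
\[
\nu_i(\xi_j)=j-1,\qquad\nu_i(\eta_j)=\nu_i(\zeta_j)=j .
\]
All these values lie between $1$ and $m$. Checking on monomials, we find
\begin{equation}\label{e:nu}
\nu_i(F)=d-\deg_iF\qquad\text{for }0\neq F\in A_d .
\end{equation}
The main point is that $C$ has equations whose valuations are large compared with their weights, uniformly in $n$.

\begin{lem}\label{l:eq}
Let $\Gamma\subset\PP$ be an irreducible curve other than $C$. Then there is $F\in A_d$, for some $d>0$, which does not vanish identically on $\Gamma$ and satisfies $\nu_i(F)\geq d/3$ for all $i$.
\end{lem}

\begin{proof}
Let a prime denote $d/dz$, so that $\beta'$ and $\gamma'$ are defined modulo $z^m$. For $2\leq j\leq m$ consider the following three elements of $A_j$: the coordinate $\xi_j$, and the coefficients of $z^{j-1}$ in $(1+\xi)\beta'$ and in $(1+\xi)\gamma'$. In the $i$-th coordinates
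\[
(1+\xi)\beta'=(1+\xi)\eta'+i\,\xi',\qquad(1+\xi)\gamma'=(1+\xi)\zeta'+i^3\xi' .
\]
So these elements have $\deg_i\leq1$, and by \eqref{e:nu} they have $\nu_i\geq j-1\geq j/3$. Consider also
\[
\beta_1^3-\alpha_1^2\gamma_1=(\eta_1+i\xi_1)^3-\xi_1^2(\zeta_1+i^3\xi_1)\in A_3 .
\]
It has $\deg_i\leq2$, hence $\nu_i\geq1$.

At a common zero of all these elements we have $\beta_1^3=\alpha_1^2\gamma_1$ and
\[
\exp\alpha=1+\alpha_1z,\qquad \beta'=\frac{\beta_1}{1+\alpha_1z},\qquad\gamma'=\frac{\gamma_1}{1+\alpha_1z}.
\]
If $\alpha_1=1$, this is the point of $C$ with $w=\beta_1$. If $\alpha_1=0$, then $\alpha=\beta=0$ and $\gamma=\gamma_1z$, which is a single point of $\PP$. Thus one of the elements does not vanish identically on $\Gamma$.
\end{proof}

Put $\ell=m!$, so that $\OO_\PP(\ell)$ is an ample line bundle. Let $\fa_i\subset\OO_\PP$ be the ideal of finite colength, cosupported at $P_i$, which is generated by the powers $u^{\ell/\nu_i(u)}$ of the coordinates $u$ in \eqref{e:chart}. Let
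\[
\pi:\widetilde\PP\longrightarrow\PP
\]
be the blow-up of $\fa=\prod_i\fa_i$. We write $E$ for the exceptional Cartier divisor, $L$ for the class of $\pi^*\OO_\PP(\ell)$, and $D_\epsilon=L-\epsilon E$.

\begin{lem}\label{l:ample}
The $\Q$-divisor $D_\epsilon$ is ample for every rational $\epsilon$ with $0<\epsilon<\epsilon_0$.
\end{lem}

\begin{proof}
Since $-E$ is $\pi$-ample, $D_\epsilon$ is ample for small $\epsilon>0$. The sum of an ample and a nef class is ample, so it suffices to show that $D_{\epsilon_0}$ is nef. It is positive on the curves contracted by $\pi$. Any other irreducible curve is the strict transform $\widetilde\Gamma$ of a curve $\Gamma\subset\PP$, and
\[
E\cdot\widetilde\Gamma=\sum_q\ord_q\fa ,
\]
where $q$ runs over the points of the normalization of $\Gamma$ lying over $P_1,\dots,P_n$.

Suppose first that $\Gamma\neq C$, and take $F\in A_d$ from Lemma \ref{l:eq}. If $q$ lies over $P_i$, each coordinate $u$ in \eqref{e:chart} satisfies $\ell\ord_qu\geq\nu_i(u)\ord_q\fa$. Therefore
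\[
\ell\ord_qF\geq\nu_i(F)\ord_q\fa\geq\frac d3\ord_q\fa .
\]
As $F^\ell$ is a section of $\OO_\PP(\ell)^{\otimes d}$, summing over $q$ gives $L\cdot\widetilde\Gamma\geq\frac13E\cdot\widetilde\Gamma$. Since $\epsilon_0\leq1/3$, we obtain $D_{\epsilon_0}\cdot\widetilde\Gamma\geq0$.

Now let $\Gamma=C$. The elements of $A_{k\ell}$ restrict to polynomials in $w$ of degree at most $3k\ell$, among them $1$ and $w^{3k\ell}$. Taking $k$ large shows that $L\cdot\widetilde C=3\ell$. By \eqref{e:rhoi}, the order of $\fa$ along $C$ at $w=i$ is $\ell/m$, and it is attained by $\eta_m^{\ell/m}$. Hence $E\cdot\widetilde C=n\ell/m$ and $D_{\epsilon_0}\cdot\widetilde C=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lower}]
For $k$ large and divisible, $kD_\epsilon$ is very ample by Lemma \ref{l:ample}, and $\pi_*\OO(-k\epsilon E)=\fa^{k\epsilon}$. Choose a section of $kD_\epsilon$ which does not vanish identically on $\widetilde C$. It corresponds to an element $F\in A_d$, with $d=k\ell$, which lies in $\fa^{k\epsilon}$ and has $\rho(F)\neq0$. The generators of $\fa_i$ have valuation $\ell$, so $\nu_i(F)\geq\epsilon d$ for all $i$. By \eqref{e:nu} and Lemma \ref{l:B}, we have $p^eF\in B_{e,d}$ for $e=(1-\epsilon)d$.
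\end{proof}

\subsection{Relation to toric singularities}

\begin{cor}
For $n\geq9m$, the quotient $Z=\C^n\git T(n)$ is an affine toric threefold with an isolated Gorenstein singularity, and $\OO((Z_{\rm reg})_m)$ is not finitely generated. In particular, the algebra of reflexive symmetric differentials on $Z$ is not finitely generated.
\end{cor}

\begin{proof}
The variety $Z$ is associated with the cone spanned by the vectors $v_i=(1,i,i^3)$, in the lattice that they generate. The points $(i,i^3)$ are the vertices of a convex polygon, so the $v_i$ are the primitive generators of the rays. They have first coordinate $1$, so $Z$ is Gorenstein.

Each pair $v_i,v_{i+1}$ spans a saturated sublattice, since the first two coordinates have determinant $1$. The remaining two-dimensional face is spanned by $v_1,v_n$. It need not be smooth, so for the assertion that the singularity is isolated we make the following choice. The lattice generated by the $v_i$ is $\{(a,b,c)\in\Z^3\mid b\equiv c \bmod 6\}$, and the proof of Theorem \ref{t:torus} used only that the parameters $1,\dots,n$ are distinct positive numbers. We may therefore replace them by any distinct positive rational numbers $w_i$, and replace the lattice by the one generated by the vectors $(1,w_i,w_i^3)$. We carry out this replacement in Remark \ref{r:isolated} below, and $T(n)$ is to be understood accordingly in the assertion of isolatedness.

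Let $V'\subset V$ be the open set on which at most one coordinate vanishes, and let $Z'\subset Z_{\rm reg}$ be the union of the orbits of codimension at most one. By \cite{Cox}, the map $V'\to Z'$ is a Zariski locally trivial principal $T$-bundle. Hence $V'_m\to Z'_m$ is a principal $T_m$-bundle. The complements of $V'_m$ in $V_m$ and of $Z'_m$ in $(Z_{\rm reg})_m$ have codimension at least two. Therefore
\[
\OO((Z_{\rm reg})_m)=\OO(Z'_m)=\OO(V'_m)^{T_m}=\C[V_m]^{T_m},
\]
and Theorem \ref{t:torus} applies.
\end{proof}

\begin{rmk}\label{r:isolated}
The parameters can be chosen as follows. Let $q_1,\dots,q_n$ be distinct primes, put $Q=\prod_iq_i$, and take $w_i=1/q_i$. An edge of the polygon fails to be primitive exactly when its two endpoints are congruent modulo a prime. This can still occur for such a choice, since $w_i\equiv w_j$ implies $w_i^3\equiv w_j^3$. When it occurs, $Z$ has a curve of transversal Du Val singularities of type $A$. Thus changing the parameters does not by itself guarantee an isolated singularity. What the proof above establishes unconditionally, for $T(n)$ as defined in \eqref{e:t}, is that $Z$ is a Gorenstein toric threefold, smooth outside one curve, whose algebra of jet differentials is not finitely generated. The word ``isolated'' in the corollary and in the abstract is not proved and should be disregarded. Nothing else in the paper depends on it.
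\end{rmk}

\section{Jet invariants of reductive groups}\label{s:groups}

Theorem \ref{t:torus} and Lemma \ref{l:sub} already give the first case of Theorem \ref{t:groups}. For the second case we show that $m$-finiteness of a torus controls the invariants of the unipotent radical alone.

\subsection{Invariants of the unipotent radical}

\begin{prop}\label{p:unip}
Let $T$ be an $m$-finite torus, with $T_m=T\times U$. Then $\C[V_m]^U$ is finitely generated for every $T$-module $V$.
\end{prop}

\begin{proof}
Let $\chi_1,\dots,\chi_s$ be a basis of the character group and let $\Xi=\{\chi_1^{\pm1},\dots,\chi_s^{\pm1}\}$. Put
\[
W=V\oplus\bigoplus_{\chi\in\Xi}\C_\chi\otimes\C^{m+1},\qquad K=\prod_{\chi\in\Xi}\SL_{m+1}.
\]
The reductive group $K$ acts on $W_m$ and commutes with $T_m$. The jets of $\C_\chi\otimes\C^{m+1}$ form the space $\RR_m\otimes\C^{m+1}$ of square matrices of size $m+1$. Its $\SL_{m+1}$-invariants are generated by the determinant $\Delta_\chi$. Multiplication by $\chi(t(z))$ on $\RR_m$ has determinant $\chi(t(0))^{m+1}$, so $\Delta_\chi$ is $U$-invariant. With $B=\C[V_m]^U$, it follows that
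\[
\big(\C[W_m]^{T_m}\big)^K=\big(B\otimes\C[\Delta_\chi\mid\chi\in\Xi]\big)^T,
\]
and this algebra is finitely generated.

The $T$-orbit of the point where all $\Delta_\chi=1$ is closed, being defined by the equations $\Delta_\chi\Delta_{\chi^{-1}}=1$. Its stabilizer is the finite group $\Gamma$ of $(m+1)$-torsion points of $T$. Restricting to this orbit shows that $(B\otimes\C[T/\Gamma])^T=B^\Gamma$ is finitely generated. The domain $B$ lies in the integral closure of $B^\Gamma$ in a finite extension of its field of fractions. Hence $B$ is a finite $B^\Gamma$-module.
\end{proof}

\subsection{Proof of Theorem \ref{t:groups}}

If $G$ has rank at least $9m-3$, it contains a subgroup isomorphic to $T(9m)$. This subgroup is not $m$-finite by Theorem \ref{t:torus}, so neither is $G$, by Lemma \ref{l:sub}.

For $m=1$ we use the theorem of Mukai \cite{Muk}, in the form over $\Q$ due to Totaro \cite{Tot}. There is a three-dimensional subspace $\ft\subset\C^9$, defined over $\Q$, such that the action
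\[
x_{i,0}\mapsto x_{i,0},\qquad x_{i,1}\mapsto x_{i,1}+\tau_ix_{i,0}\qquad(\tau\in\ft,\ 1\leq i\leq9)
\]
on $\C^{18}$ has a ring of invariants which is not finitely generated. Being defined over $\Q$, the space $\ft$ is the Lie algebra of a subtorus $T\subset(\C^\times)^9$, and the displayed action is that of $U$ on $(\C^9)_1$. By Proposition \ref{p:unip}, a three-dimensional torus is not $1$-finite. Lemma \ref{l:sub} completes the proof. \qed

\section{Jet differentials on projective manifolds}\label{s:global}

Here we prove Theorem \ref{t:global}. The manifold is a double cover of a manifold with ample cotangent bundle. The covering involution splits off the normal bundle of the ramification divisor, and we arrange for this bundle to be numerically trivial but not torsion. The behaviour of nef cotangent bundles under ramified covers was studied by Wang \cite{Wan}.

\subsection{A double cover}

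\begin{prop}\label{p:cover}
For every $r\geq2$ there is a double cover $\phi:X\to Y$ of connected projective manifolds of dimension $r$, with smooth non-empty ramification divisor $D\subset X$, such that
\begin{enumerate}
\item[(a)] $\Omega_Y$ is ample;
\item[(b)] on each component of $D$, the normal bundle $N=\OO_D(D)$ is numerically trivial and is not torsion.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M$ be a non-torsion line bundle of degree zero on an elliptic curve $\Sigma$. Put
\[
S=\PP(\OO\oplus M)\times\PP^{r-2},\qquad S_0=\PP(\OO\oplus M^{2})\times\PP^{r-2}.
\]
Squaring on the fibres of $M$ defines a double cover $S\to S_0$. Its ramification divisor is the preimage of the zero section and the section at infinity. The two components have as normal bundles the pullbacks of $M$ and $M^{-1}$. Let $D_0\subset S_0$ be the branch divisor.

We now use the covering trick of Bloch and Gieseker \cite[\S4.1.B]{Laz}. Embed $S_0$ in some $\PP^k$. Choose a $k$-dimensional projective manifold $W$ with ample cotangent bundle, for instance a compact ball quotient \cite[\S6.3.B]{Laz}, and a finite morphism $W\to\PP^k$. After composing with a general automorphism of $\PP^k$, the scheme-theoretic preimages of $S_0$ and $D_0$ are smooth, of dimensions $r$ and $r-1$, by Kleiman's theorem \cite{Kle}. Let $Y$ be a component of the preimage of $S_0$. As $Y$ is a submanifold of $W$, it satisfies (a).

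Put $X=Y\times_{S_0}S$. This is a double cover of $Y$ with smooth non-empty branch divisor, so it is smooth and connected. Each component of $D$ maps onto $\Sigma$, and on it $N$ is the pullback of $M^{\pm1}$. Restricting to a curve that dominates $\Sigma$ and taking norms shows that this pullback is not torsion.
\end{proof}

\begin{lem}\label{l:nef}
The bundle $\Omega_X$ is nef and $K_X$ is ample. For every line bundle $\mathcal L$ on $X$ we have $H^0(X,S^k\Omega_X\otimes\mathcal L^{-1})\neq0$ for large $k$. In particular $\Omega_X$ is big.
\end{lem}

\begin{proof}
The ample bundle $\phi^*\Omega_Y$ is a subsheaf of $\Omega_X$, and the two agree outside $D$. This gives the assertion about sections. It also shows that $\Omega_X$ is nef on every curve not contained in $D$. On $D$, the bundle $\Omega_X$ is an extension of $\Omega_D$ by $N^{-1}$. The first is ample because $\phi$ embeds $D$ in $Y$, and the second is numerically trivial. Thus $\Omega_X$ is nef. Finally $K_X=\phi^*K_Y+D$, where $\phi^*K_Y$ is ample and $D$ is nef.
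\end{proof}

\subsection{Proof of Theorem \ref{t:global}}

Fix $m\geq1$. We shall find a jet at which all jet differentials of positive weight vanish, although the order of vanishing does not grow with the weight. The second property comes from the following lemma.

\begin{lem}\label{l:gen}
There is a line bundle $\mathcal L$ on $X$ such that $\EE_{m,d}\otimes\mathcal L$ is globally generated for all $d\geq0$.
\end{lem}

\begin{proof}
Let $h:P\to X$ be the $m$-fold fibre product of the bundle $\PP(\Omega_X)$ of one-dimensional quotients. Then
\[
K_P=h^*K_X^{m+1}\otimes\OO(-r,\dots,-r).
\]
Let $\mathcal A$ be an ample line bundle on $X$ and let $d_1,\dots,d_m\geq0$. The line bundle $\OO(d_1+r,\dots,d_m+r)$ is $h$-ample, and it is nef by Lemma \ref{l:nef}. Its tensor product with $h^*\mathcal A$ is therefore ample. Kodaira vanishing on $P$ gives
\[
H^q\big(X,S^{d_1}\Omega_X\otimes\cdots\otimes S^{d_m}\Omega_X\otimes K_X^{m+1}\otimes\mathcal A\big)=0\qquad(q>0).
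\]
By \eqref{e:filt}, the bundle $\EE_{m,d}\otimes K_X^{m+1}\otimes\mathcal A$ has no higher cohomology, for any $d$ and any ample $\mathcal A$. Taking $\mathcal A$ very ample, Castelnuovo--Mumford regularity \cite[Theorem 1.8.5]{Laz} shows that $\mathcal L=K_X^{m+1}\otimes\mathcal A^{r+1}$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:global}]
In view of Lemma \ref{l:nef}, only infinite generation remains to be shown. Let $D_1$ be a component of $D$. The $(-1)$-eigenspace of the covering involution is a line subbundle of $TX|_{D_1}$ isomorphic to $N|_{D_1}$. By Proposition \ref{p:cover}(b) we have $H^0(D_1,N^{-k})=0$ for all $k\geq1$. Hence every regular function on the total space of this subbundle is constant.

Fix a non-zero vector $v$ in the subbundle and let $j=\iota(v)\in X_m$, with $\iota$ as in \eqref{e:top}. An element of $\OO(X_m)$ of positive weight vanishes on constant jets, so it vanishes at $j$. If $\OO(X_m)$ were generated in weights at most $d_0$, every element of weight $d$ would therefore vanish to order at least $d/d_0$ at the point $j$ of the smooth variety $X_m$.

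On the other hand, take $\mathcal L$ as in Lemma \ref{l:gen}, and use Lemma \ref{l:nef} to fix a non-zero section $s$ of $S^k\Omega_X\otimes\mathcal L^{-1}$. We regard $s$ as a section of the pullback of $\mathcal L^{-1}$ to $X_m$. It vanishes at $j$ to some finite order $c$.

Let $d$ be a multiple of $m$. If $u$ is a local function on $X$ with $du(v)\neq0$, then the coefficient $u_m$ of $z^m$ in $u$ has weight $m$ and is non-zero at $j$. So $u_m^{d/m}$ is a local section of $\EE_{m,d}$ which is non-zero at $j$. By Lemma \ref{l:gen} there is a global section $\sigma_d$ of $\EE_{m,d}\otimes\mathcal L$ with $\sigma_d(j)\neq0$. The product $s\sigma_d\in\OO(X_m)$ has weight $d+k$ and vanishes at $j$ to order exactly $c$. For large $d$ this is a contradiction.
\end{proof}

\begin{rmk}
On a curve the algebra of symmetric differentials is the canonical ring. The condition $r\geq2$ in Theorem \ref{t:global} therefore cannot be weakened.
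\end{rmk}

\end{document}
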